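# A Central Limit Theorem for the SINR at the Output of the Optimal Multiuser Receiver

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the optimal receiver of a large multiuser system whose symbols belong to a finite constellation and whose channel matrix has a general variance profile. Given the channel, the mean squared error, the mutual information and the error probability of a user each define an effective Signal to Interference plus Noise Ratio (SINR). We prove that, up to $o(K^{-1/2})$ for $K$ interferers, all three equal the SINR of a *linear* MMSE receiver facing the same channel with explicitly reduced interferer powers. A central limit theorem with an explicit variance follows. It holds at every load and at every non-critical noise level. For any profile, this covers all noise levels outside a set of vanishing measure.

**Index Terms.** Cavity method, CDMA, central limit theorem, decoupling principle, MIMO, optimal detection, random matrix theory.

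## I. Introduction

Consider $K+1$ users received on $N$ dimensions:
$$
\mathbf r=\boldsymbol\Sigma\mathbf s+\mathbf n,\qquad 
\boldsymbol\Sigma=[\mathbf y_0\ \mathbf Y]=\Big(\frac{\sigma_{nk}}{\sqrt K}W_{nk}\Big)_{n=1,k=0}^{N,K}. \tag{1}
$$
The noise is $\mathcal{CN}(0,\rho\mathbf I)$, and the receiver knows $\boldsymbol\Sigma$. Kammoun, Kharouf, Hachem and Najim [1] proved a Central Limit Theorem (CLT) for the SINR $\mathbf y_0^*(\mathbf{YY}^*+\rho\mathbf I)^{-1}\mathbf y_0$ of the Linear Minimum Mean Squared Error (LMMSE) receiver. Their theorem turns a large system approximation into an outage probability.

The LMMSE receiver ignores the fact that the symbols are discrete. We ask the same question about the best receiver. Let the $s_k$ be independent and uniform on a finite set $\mathcal X\subset\mathbb C$, with unit energy and $\imath\mathcal X=\mathcal X$, where $\imath=\sqrt{-1}$. For a given $\boldsymbol\Sigma$, let $R_K$ be one of the following:

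- the minimum mean squared error of $s_0$ given $\mathbf r$;
- the mutual information between $s_0$ and $\mathbf r$;
- the minimum probability of error in detecting $s_0$.

Let $R(\lambda)$ be the same index for the scalar channel $\sqrt\lambda\,s+\xi$ with $\xi\sim\mathcal{CN}(0,1)$. We write these three functions $\mathrm{mmse}(\lambda)$, $I(\lambda)$ and $P_e(\lambda)$. The *effective SINR* $\beta_K$ is defined by $R(\beta_K)=R_K$.

The posterior law of $s_0$ is a sum of $|\mathcal X|^K$ terms, so $\beta_K$ has no closed form. Our main result is that nevertheless
$$
\sqrt K\Big(\beta_K-\mathbf y_0^*(\mathbf{YVY}^*+\rho\mathbf I)^{-1}\mathbf y_0\Big)\to0\quad\text{in probability},
$$
where $\mathbf V\preceq\mathbf I$ is an explicit deterministic diagonal matrix, the same for the three indexes.

### Applicative contexts

As explained in [1], model (1) describes correlated multi-antenna uplinks, CDMA with unequal powers, and MC-CDMA on frequency selective channels. Our assumptions allow Rayleigh fading or QPSK chips, with QPSK, 8-PSK or square QAM symbols.

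### About the literature

The fluctuations of the LMMSE SINR were obtained in [2], [3] and [1]. For the optimal receiver, Tanaka [4] and Guo and Verdú [5] predicted by the replica method that each user sees a scalar Gaussian channel with a deterministic SINR. The resulting formulas for the mutual information and the MMSE were proved for i.i.d. matrices in [6]–[8], and a mutual information formula was proved for some correlated matrices in [9]. Sáenz and Sur [10] identified the limiting posterior marginals for log-concave priors. Liu and Yu [11] gave a quantitative description of the posterior for a spherical prior.

With discrete symbols these are first order results. To our knowledge, the fluctuations of a user's optimal performance over the channel were not known.

### Limiting expressions and $K$-dependent expressions

As in [1], the deterministic quantities depend on $K$ and need not converge. The notation $K\to\infty$ means that $N/K$ stays bounded away from $0$ and $\infty$. The noise level may vary with $K$ in a compact subset of $(0,\infty)$.

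### Principle of the approach

Let $\mathbf J$ be the Fisher information matrix of the interference plus noise. We show that $\beta_K=\mathbf y_0^*\mathbf J\mathbf y_0+o(K^{-1/2})$, and then that $\mathbf J$ can be replaced by a resolvent.

Several ideas come from earlier work. The matrix $\mathbf V$ is the one suggested by the adaptive TAP equations [12]. The bootstrap to the optimal concentration rate follows the cavity method of [13], [14]. The use of contact points and of differentiability to concentrate overlaps follows [15], [16]. Lemma 3 is a projection theorem in the spirit of [17], [18].

### Paper organization

Section II gives the first order results and Section III the CLT. The theorems are proved in Section IV, and the lemmas and corollaries in the Appendix.

### Notations

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the spectral norm, $\|\cdot\|_{HS}$ for the Hilbert–Schmidt norm and $\|\cdot\|_p$ for the $L^p$ norm. The notations $O_{L^p}$ and $o_{L^p}$ refer to this last norm. The set $\mathcal B$ consists of the deterministic real diagonal matrices of norm at most $1$. Constants $c,C>0$ do not depend on $K$.

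## II. First Order Results: The SINR Deterministic Approximation

Let $\mathbf y_k$ be column $k$ of $\boldsymbol\Sigma$, and let $\mathbf D_k=\mathrm{diag}(\sigma_{1k}^2,\dots,\sigma_{Nk}^2)$.

**A1.** The $W_{nk}$ are i.i.d. copies of a variable $W$ with the same law as $-W$, such that $\mathbb EW^2=0$, $\mathbb E|W|^2=1$ and $\mathbb Ee^{c|W|^2}<\infty$.

**A2.** $|\sigma_{nk}|\le\sigma_{\max}$.

**A3.** $\liminf_K\min_k\frac1K\operatorname{tr}\mathbf D_k>0$.

**A4.** $\mathbb E|W|^4>1$, or $\liminf_K K^{-2}\operatorname{tr}(\mathbf D_0\sum_{k\ge1}\mathbf D_k)>0$.

Assumptions A2–A4 are those of [1], and A1 is stronger than theirs.

Recall that $I'=\mathrm{mmse}$ [19]. The function $\mathrm{mmse}$ is smooth on $[0,\infty)$ with bounded derivatives, $0<\mathrm{mmse}(\lambda)\le1/(1+\lambda)$, and $\mathrm{mmse}'<0$. Also $P_e(\lambda)=\mathbb Ee^{-\lambda\varrho^2}$, where $\varrho$ is the distance from $s$ to the boundary of its Voronoi cell in a uniformly random direction. Thus each $R$ is smooth with a nonzero derivative on $(0,\infty)$.

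### A. The deterministic approximation

For $\mathbf t\in(0,\infty)^N$ and a positive diagonal matrix $\boldsymbol\Gamma$, put $\lambda_k(\mathbf t)=\frac1K\sum_n\sigma_{nk}^2t_n$ and
$$
F_{\boldsymbol\Gamma}(\mathbf t)=\sum_{k=1}^KI(\lambda_k(\mathbf t))+\sum_{n=1}^N(\Gamma_nt_n-1-\log t_n),\qquad \mathcal F_K(\boldsymbol\Gamma)=\min_{\mathbf t}F_{\boldsymbol\Gamma}(\mathbf t).
$$
We write $F_\rho$ and $\mathcal F_K(\rho)$ when $\boldsymbol\Gamma=\rho\mathbf I$. Let $\mathbf t$ minimize $F_\rho$, and put
$$
\mathbf T=\mathrm{diag}(\mathbf t),\quad\lambda_k=\lambda_k(\mathbf t),\quad e_k=\mathrm{mmse}(\lambda_k),\quad\mu_k=-\mathrm{mmse}'(\lambda_k),\quad v_k=\frac{e_k}{1-\lambda_ke_k}.
$$
Stationarity reads
$$
\mathbf T^{-1}=\rho\mathbf I+\frac1K\sum_{k=1}^Ke_k\mathbf D_k. \tag{2}
$$
Under A2 and A3, the $\lambda_k$ stay in a compact subset of $(0,\infty)$, and $c\le e_k\le v_k\le1$. The approximation of $\beta_K$ is $\overline\beta_K=\lambda_0=\frac1K\operatorname{tr}\mathbf D_0\mathbf T$.

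The next theorem is the expected extension of [6]–[8] to variance profiles. We need it as a tool.

**Theorem 1.** *Under A1 and A2, the mutual information between $(s_1,\dots,s_K)$ and $\sum_{k\ge1}\mathbf y_ks_k+\mathbf n$, averaged over $\mathbf Y$, equals $\mathcal F_K(\rho)-N\log\rho+o(K)$. The error is uniform over the profiles satisfying A2.*

### B. Non-critical noise levels

The function $\rho\mapsto\mathcal F_K(\rho)$ is concave. At a phase transition its second differences blow up. We exclude this.

**A5.** There is a constant $A\ge2/\rho$ such that, for large $K$ and $0<\theta\le1/A$,
$$
\mathcal F_K(\rho+\theta)+\mathcal F_K(\rho-\theta)-2\mathcal F_K(\rho)\ge-AK\theta^2 .
$$

Equation (2) may have several solutions under A5. Suppose for instance that $\sigma_{nk}=1$ and $N/K\to\alpha$. By (2) every minimizer is a constant vector. The implicit function theorem then gives A5 whenever $t\mapsto I(\alpha t)+\alpha(\rho t-1-\log t)$ has a unique global minimizer with a positive second derivative.

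**Lemma 1.** *Under A2 and A5, the minimizer $\mathbf t$ is unique, and for $\mathbf B\in\mathcal B$ and $|\theta|\le\rho/2$,*
$$
\mathcal F_K(\rho\mathbf I+\theta\mathbf B)\ge\mathcal F_K(\rho)+\theta\operatorname{tr}\mathbf{BT}-CK\theta^2 .
$$
*The Hessian $\mathbf H$ of $F_\rho$ at $\mathbf t$ is invertible, and $\mathbf H^{-1}$ is bounded on $\ell_\infty$ uniformly in $K$.*

## III. Second Order Results: The Central Limit Theorem

Let $\mathbf V=\mathrm{diag}(v_1,\dots,v_K)$, $\mathbf Q=(\mathbf{YVY}^*+\rho\mathbf I)^{-1}$ and $\beta_K^{L}=\mathbf y_0^*\mathbf Q\mathbf y_0$. Define
$$
\mathbf d=\Big[\tfrac1K\operatorname{tr}\mathbf D_0\mathbf D_k\mathbf T^2\Big]_{k=1}^K,\qquad\mathbf G=\Big[\tfrac1{K^2}\operatorname{tr}\mathbf D_k\mathbf D_l\mathbf T^2\Big]_{k,l=1}^K,
$$
$$
\Theta_K^2=\frac1K\mathbf d^T\big(\mathrm{diag}(e_k^{-2})-\mathbf G\big)^{-1}\mathbf d+(\mathbb E|W|^4-1)\frac1K\operatorname{tr}\mathbf D_0^2\mathbf T^2. \tag{3}
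$$

**Theorem 2.** *Assume A1–A3 and A5. For each of the three indexes:*

1. *$\sqrt K\,\mathbb E|R_K-R(\beta_K^L)|\to0$, and $\sqrt K(\beta_K-\beta_K^L)\to0$ in probability.*
2. *If A4 also holds, $\Theta_K^2$ is well defined and bounded away from $0$ and $\infty$, and*
$$
\frac{\sqrt K}{\Theta_K}(\beta_K-\overline\beta_K)\longrightarrow\mathcal N(0,1)\quad\text{in distribution}.
$$

**Corollary 1.** *Assume only A1–A4, and fix $0<\rho_1<\rho_2$. There are sets $E_K$, of Lebesgue measure tending to $0$, such that Theorem 2 holds along every sequence $\rho_K\in[\rho_1,\rho_2]\setminus E_K$.*

**Remark 1.** By the delta method, $R_K$ obeys a CLT with mean $R(\overline\beta_K)$ and variance $R'(\overline\beta_K)^2\Theta_K^2/K$. This gives the outage probability of the optimal receiver. If $R_K$ is the mean squared error, the ratio of signal to distortion in the posterior mean is $1/R_K-1$, so this ratio is also asymptotically Gaussian.

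**Remark 2.** Substituting the Gaussian function $\mathrm{mmse}(\lambda)=1/(1+\lambda)$ gives $v_k=1$ and the formulas of [1]. As for the linear receiver, chips of unit modulus minimize the variance.

**Remark 3.** We make no claim at critical noise levels. Constellations that are not invariant under $\imath$, such as BPSK, are not covered either.

**Corollary 2.** *In Theorem 2(2), let $\sigma_{nk}^2=d_n\tilde d_k$. Put $\gamma=\frac1K\sum_nd_n^2t_n^2$ and $\tilde\gamma=\frac1K\sum_{k\ge1}\tilde d_k^2e_k^2$. Then*
$$
\Theta_K^2=\tilde d_0^2\,\gamma\Big(\frac{\gamma\tilde\gamma}{1-\gamma\tilde\gamma}+\mathbb E|W|^4-1\Big).
$$

## IV. Proofs of Theorems 1 and 2

### A. Preliminaries

By scaling we take $\rho=1$. A *system* is a model (1) with unit noise and any subset of the users, under A1 and A2. A model whose noise covariance $\boldsymbol\Gamma$ is diagonal and lies between two positive constants becomes a system after multiplication by $\boldsymbol\Gamma^{-1/2}$. The estimates of this subsection are uniform over systems.

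**Replicas.** Let $\mathbf x^1,\mathbf x^2$ be independent samples from the posterior law of $\mathbf s$, and put $\mathbf u^j=\mathbf r-\boldsymbol\Sigma\mathbf x^j$ and $\mathbf u^0=\mathbf n$. By Bayes' rule, $\mathbf u^0,\mathbf u^1,\mathbf u^2$ are i.i.d. given $(\mathbf r,\boldsymbol\Sigma)$, and each is $\mathcal{CN}(0,\mathbf I)$ given $\boldsymbol\Sigma$. Write $\langle\cdot\rangle$ for the expectation given $(\mathbf r,\boldsymbol\Sigma)$. Define
$$
\hat{\mathbf u}=\langle\mathbf u^1\rangle,\quad\mathbf J=\mathbb E[\hat{\mathbf u}\hat{\mathbf u}^*\mid\boldsymbol\Sigma]\preceq\mathbf I,\quad q^{ij}(\mathbf B)=\frac{\mathbf u^{i*}\mathbf B\mathbf u^j}K,\quad\hat q(\mathbf B)=\frac{\hat{\mathbf u}^*\mathbf B\hat{\mathbf u}}K,
$$
$$
\vartheta=K^{-1/2}+\sup_{\mathbf B\in\mathcal B}\|q^{01}(\mathbf B)-\hat q(\mathbf B)\|_2 .
$$
Note that $q^{jj}(\mathbf B)-\frac1K\operatorname{tr}\mathbf B$ is $O(K^{-1/2})$ in every $L^p$.

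**Convention.** The variables $|\mathbf u^j|^2/K$ and $\frac1K\sum_n|W_{nk}|^2$, and their conditional expectations, have bounded exponential moments of every order for large $K$. They exceed a suitable constant with probability at most $e^{-cK}$. Exponentials of these variables are therefore treated as constants. This costs additive errors $O(e^{-cK})$, which we omit.

For a matrix $\mathbf A$ independent of $\mathbf y_k$, we use the standard bound
$$
\Xi_k(\mathbf A):=\mathbf y_k^*\mathbf A\mathbf y_k-\tfrac1K\operatorname{tr}\mathbf D_k\mathbf A,\qquad\mathbb E|\Xi_k(\mathbf A)|^2\le CK^{-2}\,\mathbb E\|\mathbf A\|_{HS}^2. \tag{4}
$$

**Lemma 2.** *For $\mathbf B\in\mathcal B$ and any real $\tau$,*
$$
\|q^{01}(\mathbf B)-\hat q(\mathbf B)\|_2^2\le CK^{-1/2}\|q^{01}(\mathbf B)-\tau\|_2+C/K .
$$
*In particular $\vartheta\le CK^{-1/4}$.*

**Random projections.** Call a smooth $\varphi:\mathbb C^p\to\mathbb C$ *admissible* if it and each of its derivatives are $O(e^{C|g|})$. Let $\Psi_\varphi(M)$ be its expectation under $\mathcal{CN}(0,M)$.

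Let $\mathbf w$ be independent of the system, with at most $CK$ independent entries, each distributed as $W$ or as $\mathcal{CN}(0,1)$. Let $\mathbf U$ have $p$ columns $\mathbf U_j$, each a combination of $\mathbf u^0,\mathbf u^1,\hat{\mathbf u}$ with bounded deterministic matrix coefficients. Put $g=(\mathbf w^*\mathbf U_j/\sqrt K)_j$ and $M=\mathbb E[gg^*\mid\mathbf U]$. Given a $\sigma$-field $\mathcal G$, let $\mathbf U'$ be a conditionally independent copy of $\mathbf U$, define $g'$ accordingly, and put $\kappa=\mathbb E[gg'^*\mid\mathbf U,\mathbf U']$.

**Lemma 3.** *Let $\varphi$ be admissible.*

0. *$\mathbb E[\varphi(g)\mid\mathbf U]=\Psi_\varphi(M)+O_{L^2}(1/K)$.*
1. *If $\mathcal G=\sigma(\mathbf r,\boldsymbol\Sigma)$ and $\langle\mathbf U\rangle=0$, then*
$$
\big\|\langle\varphi(g)\rangle-\Psi_\varphi(\langle M\rangle)\big\|_2\le C\big(\|M-\langle M\rangle\|_2+\|\kappa\|_2+K^{-1/2}\big).
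$$
2. *If $\mathbb E|M-\mathbb EM|^3=o(1/K)$, then, with $M_{\mathbf w}=\mathbb E[gg^*\mid\boldsymbol\Sigma,\mathbf w]$,*
$$
\mathbb E[\varphi(g)\mid\boldsymbol\Sigma,\mathbf w]=\Psi_\varphi(M_{\mathbf w})+o_{L^1}(K^{-1/2}).
$$

**Adding a user.** Add to a system a user with column $\mathbf y=\mathbf D^{1/2}\mathbf w/\sqrt K$ and symbol $s$. A subscript $+$ refers to the enlarged system. Put $g=\mathbf y^*\mathbf u^1$, $a=\mathbf y^*\hat{\mathbf u}$ and $\hat q=\hat q(\mathbf D)$. For $\Delta\in\mathcal X-\mathcal X$, define
$$
\chi(\Delta)=\big\langle e^{-2\Re\Delta^*(g-a)}\big\rangle\ge1,\qquad\Lambda^a_\lambda(\Delta)=-2\Re(\Delta^*a)-\lambda|\Delta|^2,\qquad\Lambda=\Lambda^a_{|\mathbf y|^2}+\log\chi .
$$
A replica of the enlarged system is a pair $(\mathbf u^1,x)$ with residual $\mathbf u^1+\mathbf y(s-x)$. Relative to $\langle\cdot\rangle$ and counting measure on $\mathcal X$, it has weight
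$$
\exp\Lambda^g_{|\mathbf y|^2}(s-x)\Big/\sum_{x'\in\mathcal X}\exp\Lambda(s-x'). \tag{5}
$$
The denominator is at least $1$, since $\Lambda(0)=0$. The posterior law of the new symbol is $\pi(x)\propto\exp\Lambda(s-x)$, and we denote its mean by $m$.

When $a\sim\mathcal{CN}(0,\lambda)$, the vector $\Lambda_\lambda^a$ is the log-likelihood ratio of the scalar channel at SNR $\lambda$. In that channel $\partial m/\partial a$ is the posterior variance. So for any $b$ jointly circular Gaussian with $a$, integration by parts gives
$$
\mathbb E[b\,m^*]=\mathbb E[b\,a^*]\,\mathrm{mmse}(\lambda). \tag{6}
$$

Call $\Phi(\Lambda,s)$ *regular* if it is smooth in $\Lambda$ and its derivatives of each order $\ge1$ are bounded. Examples are $m$, $|s-m|^2$ and $\log|\mathcal X|-\log\sum_xe^{\Lambda(s-x)}$. The expectation of the last one is the mutual information of the new user.

**Lemma 4.**

1. *Up to errors $O_{L^2}(\vartheta)$,*
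$$
\chi(\Delta)=e^{|\Delta|^2(|\mathbf y|^2-\hat q)},\qquad\Lambda=\Lambda^a_{\hat q},\qquad\mathbf y^*\hat{\mathbf u}_+=a+\hat q\,(s-m),
$$
*and the covariance of $g\in\mathbb R^2$ under $\langle\cdot\rangle$ is $\frac12(|\mathbf y|^2-\hat q)\mathbf I_2$. Moreover $\mathbb E|\hat{\mathbf u}_+-\hat{\mathbf u}|^2\le CK\vartheta^2$.*

2. *The average mutual information of the new user is $\mathbb EI(\hat q)+O(\vartheta)$.*

3. *Let $f=f(\mathbf u^0,\mathbf u^1)$ have bounded moments and let $\mathbf B\in\mathcal B$. Write $\mathbb E_+$ for the expectation under the weights (5). Then*
$$
\mathbb E_+f=\mathbb Ef+O(\vartheta\|f\|_2), \tag{7}
$$
$$
\mathbb E_+\big[f\,\mathbf n^*\mathbf{By}\,(s-x)\big]=-\mathbb E\big[f\,\hat q(\mathbf{BD})\,\mathrm{mmse}(\hat q)\big]+O(\vartheta\|f\|_2). \tag{8}
$$

**Output entropy.** Let $h(\boldsymbol\Gamma)$ be $\log\det\boldsymbol\Gamma$ plus the average mutual information between $\mathbf s$ and $\boldsymbol\Sigma\mathbf s+\boldsymbol\Gamma^{1/2}\mathbf n$. By the chain rule, adding a user increases $h$ by that user's mutual information, which lies in $[0,\log|\mathcal X|]$.

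**Lemma 5.**

1. *$\partial h/\partial\Gamma_n(\mathbf I)=\mathbb EJ_{nn}$, and the second derivatives of $h$ in directions $\mathbf B\in\mathcal B$ are $O(K^{3/2})$.*
2. *Suppose that a bounded real diagonal matrix $\mathbf X$ satisfies, uniformly for $\mathbf B\in\mathcal B$ and $|\theta|\le c$,*
$$
h(\mathbf I+\theta\mathbf B)\ge h(\mathbf I)+\theta\operatorname{tr}\mathbf{BX}-CK\theta^2-o(K). \tag{9}
$$
*Then, for all $\eta,p>0$,*
$$
\sup_{\mathbf B\in\mathcal B}\mathbb P\big(|q^{01}(\mathbf B)-\tfrac1K\operatorname{tr}\mathbf{BX}|>\eta\big)=O(K^{-p}).
$$

### B. Proof of Theorem 1

We replace the users by Gaussian noise, one at a time. Let $h_j$ be the function $h$ for the users $j+1,\dots,K$, so that $h_K=\log\det$. For $e\in[0,1]$, put $\psi(e)=\sup_{\lambda\ge0}(I(\lambda)-\lambda e)$. When $e=\mathrm{mmse}(\lambda)$, the supremum is attained at $\lambda$.

Let $\boldsymbol\Gamma$ lie between two positive constants, and put $\lambda=\frac1K\operatorname{tr}\mathbf D_{j+1}\nabla h_{j+1}(\boldsymbol\Gamma)$. After rescaling, Lemmas 4(2) and 5(1) give $\mathbb E\hat q=\lambda$ and
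$$
h_j(\boldsymbol\Gamma)-h_{j+1}(\boldsymbol\Gamma)=\mathbb EI(\hat q)+o(1),\qquad h_{j+1}\big(\boldsymbol\Gamma+\tfrac eK\mathbf D_{j+1}\big)-h_{j+1}(\boldsymbol\Gamma)=\lambda e+o(1). \tag{10}
$$

*Upper bound.* By concavity, $\mathbb EI(\hat q)\le I(\lambda)\le\psi(e)+\lambda e$. Apply (10) successively with $e=e_1,\dots,e_K$. By (2),
$$
h_0(\mathbf I)\le\sum_k\psi(e_k)-\log\det\mathbf T+o(K)=F_1(\mathbf t)+o(K),
$$
where we used $\sum_k\lambda_ke_k=\sum_n(1-t_n)$.

*Lower bound.* Fix $0<\eta\le1/8$. For $\mathbf e'\in[0,1]^j$, let $\boldsymbol\Gamma(\mathbf e')=\mathbf I+\frac1K\sum_{k\le j}e_k'\mathbf D_k$. Define
$$
L_j=\min_{\mathbf e',\ \boldsymbol\Gamma\succeq\mathbf I/2}\Big\{h_j(\boldsymbol\Gamma)+\sum_{k\le j}\psi(e'_k)+\frac{\|\boldsymbol\Gamma-\boldsymbol\Gamma(\mathbf e')\|_{HS}^2}{2\eta}\Big\},
$$
the minimum being over diagonal $\boldsymbol\Gamma$. Clearly $L_0\le h_0(\mathbf I)$.

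The logarithm is $2$-Lipschitz on $[1/2,\infty)$. Hence $L_K\ge\min_{\mathbf e'}\{\log\det\boldsymbol\Gamma(\mathbf e')+\sum_k\psi(e_k')\}-2\eta N$. Let $\mathbf t'$ be the diagonal of $\boldsymbol\Gamma(\mathbf e')^{-1}$. The bound $\psi(e'_k)\ge I(\lambda_k(\mathbf t'))-\lambda_k(\mathbf t')e_k'$ shows that the expression in braces is at least $F_1(\mathbf t')$. Thus $L_K\ge\mathcal F_K(1)-2\eta N$.

It remains to prove $L_{j+1}\le L_j+o(1)$ uniformly in $j$. Take a minimizer $(\boldsymbol\Gamma,\mathbf e')$ for $L_j$. Since $0\le\partial h_j/\partial\Gamma_n\le1/\Gamma_n\le2$, the constraint $\boldsymbol\Gamma\succeq\mathbf I/2$ is inactive. Therefore $\mathbf X=(\boldsymbol\Gamma(\mathbf e')-\boldsymbol\Gamma)/\eta=\nabla h_j(\boldsymbol\Gamma)$ has entries in $[0,2]$, and $\frac34\mathbf I\preceq\boldsymbol\Gamma\preceq(1+\sigma_{\max}^2)\mathbf I$. Minimality gives
$$
h_j(\boldsymbol\Gamma+\theta\mathbf B)\ge h_j(\boldsymbol\Gamma)+\theta\operatorname{tr}\mathbf{BX}-\frac{N\theta^2}{2\eta},\qquad|\theta|\le\tfrac14 .
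$$
The same holds for $h_{j+1}$ up to $\log|\mathcal X|$. After rescaling, Lemma 5(2) shows that $\hat q$ concentrates, so $\mathbb EI(\hat q)=I(\lambda)+o(1)$. With $e=\mathrm{mmse}(\lambda)$, (10) becomes
$$
h_j(\boldsymbol\Gamma)=h_{j+1}\big(\boldsymbol\Gamma+\tfrac eK\mathbf D_{j+1}\big)+\psi(e)+o(1).
$$
The pair $(\boldsymbol\Gamma+\frac eK\mathbf D_{j+1},(\mathbf e',e))$ has the same quadratic penalty as $(\boldsymbol\Gamma,\mathbf e')$. Hence $L_{j+1}\le L_j+o(1)$. Sum over $j$ and let $\eta\to0$. ∎

### C. Proof of Theorem 2

Let $\mathcal S$ be the system of users $1,\dots,K$, and let $\mathcal S_k$ be $\mathcal S$ without user $k$. Their Fisher matrices are $\mathbf J$ and $\mathbf J_k$. Put $\tau(\mathbf B)=\frac1K\operatorname{tr}\mathbf{BT}$ and
$$
\mathcal L\mathbf B=\mathbf{BT}^{-1}-\frac1K\sum_{k=1}^K\mu_k\,\tau(\mathbf{BD}_k)\,\mathbf D_k .
$$
On the vector of diagonal entries, $\mathcal L$ acts as $\mathbf{HT}$. By Lemma 1, $\mathcal L^{-1}$ is bounded for the spectral norm. From (2) we also have
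$$
\tau(\mathbf B)+\frac1K\sum_ke_k\tau(\mathbf{BD}_k)=\frac1K\operatorname{tr}\mathbf B. \tag{11}
$$

The proof has six steps. All estimates are uniform in $k$ and in $\mathbf B\in\mathcal B$.

#### Step 1: Concentration at the optimal rate

Put $\delta(\mathbf B)=q^{01}(\mathbf B)-\tau(\mathbf B)$. We prove that, in $\mathcal S$ and in each $\mathcal S_k$,
$$
\|\delta(\mathbf B)\|_2\le CK^{-1/2},\qquad\vartheta\le CK^{-1/2},\qquad\mathbb E|\delta(\mathbf B)|^3=o(1/K). \tag{12}
$$

Let $\varepsilon=K^{-1/2}+\sup_{\mathbf B}\|\delta(\mathbf B)\|_2$ in $\mathcal S$, and define $\varepsilon_k$ likewise in $\mathcal S_k$. Theorem 1, applied after rescaling, and Lemma 1 give (9) with $\mathbf X=\mathbf T$ in all these systems. Splitting according to whether $|\delta|\le\eta$, Lemma 5(2) and Lemma 2 yield
$$
\|\delta(\mathbf B)^2\|_2=o(\varepsilon),\qquad\vartheta^2\le CK^{-1/2}\varepsilon. \tag{13}
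$$
The same holds in $\mathcal S_k$ with $\varepsilon_k$.

View $\mathcal S$ as $\mathcal S_k$ with one user added. Computing $q^{01}(\mathbf B)$ with the residual of $\mathcal S_k$ changes it by $\mathbf n^*\mathbf{By}_k(s_k-x_k)/K$, which is $O(1/K)$ in every $L^p$. So (7) with $f=|\delta(\mathbf B)|^2$ gives $\varepsilon_k^2\le C\varepsilon^2+o(\varepsilon_k^2)$. Hence $\varepsilon_k\le C\varepsilon$.

Let $\mathcal E$ denote any term of size $O(K^{-1/4}\varepsilon^{3/2})+o(\varepsilon^2)$. This includes $1/K$, and $\varepsilon\vartheta$ in each of the systems. Fix $\mathbf B'\in\mathcal B$ and take $f=\delta(\mathbf B')^*$. In $\mathcal S$ we have the identity
$$
q^{01}(\mathbf B)=q^{00}(\mathbf B)+\frac1K\sum_k\mathbf n^*\mathbf{By}_k(s_k-x_k). \tag{14}
$$
By (8), the expectation of $f$ times the $k$th summand is
$$
-\mathbb E_{\mathcal S_k}\big[f\,\hat q(\mathbf{BD}_k)\,\mathrm{mmse}(\hat q(\mathbf D_k))\big]+\mathcal E .
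$$
Linearize around $\tau(\mathbf{BD}_k)$ and $\lambda_k=\tau(\mathbf D_k)$. By (13) the quadratic terms contribute $o(\varepsilon^2)$. In the linear terms, replace $\hat q-\tau$ by $\delta$, at a cost $O(\varepsilon\vartheta)$. Then return to $\mathcal S$ by (7). The result is
$$
-\mathbb E\Big[f\big(e_k\tau(\mathbf{BD}_k)+e_k\delta(\mathbf{BD}_k)-\mu_k\tau(\mathbf{BD}_k)\delta(\mathbf D_k)\big)\Big]+\mathcal E .
$$
Insert this in (14), and use (2) and (11). We obtain
$$
\mathbb E[f\,\delta(\mathcal L\mathbf B)]=\mathbb E\big[f\,(q^{00}(\mathbf B)-\tfrac1K\operatorname{tr}\mathbf B)\big]+\mathcal E=\mathcal E .
$$
The choice $\mathbf B=\mathcal L^{-1}\mathbf B'$ gives $\varepsilon^2\le CK^{-1/4}\varepsilon^{3/2}+o(\varepsilon^2)$. Therefore $\varepsilon\le CK^{-1/2}$, and (12) follows from (13).

#### Step 2: Second order decoupling

Add user $0$ to $\mathcal S$, or user $k$ to $\mathcal S_k$. In Steps 2 and 3 we drop the user index, and $\mathbf J$ belongs to the system before the addition. Put
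$$
\lambda=\tau(\mathbf D),\qquad\nu=\mathbf y^*\mathbf{Jy},\qquad\mathbf p=\mathbb E[\mathbf n\,m^*\mid\boldsymbol\Sigma,\mathbf y].
$$
By (4) and (12), $\|\nu-\lambda\|_2\le CK^{-1/2}$. Let $\mathbf z$ be either $\mathbf{By}$ or an independent $\mathcal{CN}(0,\mathbf I/K)$ vector. We claim that, for regular $\Phi$,
$$
\mathbb E[\Phi(\Lambda,s)\mid\boldsymbol\Sigma,\mathbf y]=\mathbb E_{\xi,s}\,\Phi(\Lambda_\nu^{\sqrt\nu\xi},s)+o_{L^1}(K^{-1/2}), \tag{15}
$$
$$
\mathbf z^*\mathbf p=\mathrm{mmse}(\nu)\,\mathbf z^*\mathbf{Jy}+o_{L^1}(K^{-1/2}). \tag{16}
$$

Write $\Lambda=\Lambda_\lambda^a+\log\omega$, where $\omega(\Delta)=\chi(\Delta)e^{-|\Delta|^2(|\mathbf y|^2-\lambda)}\ge e^{-C|\mathbf y|^2}$. This vector has bounded moments. By Lemma 4(1) and (12), $\|\omega-1\|_2\le CK^{-1/2}$. Let $b$ be $1$ or $\mathbf z^*\hat{\mathbf u}$. Taylor's formula and Hölder's inequality give
$$
b\,\Phi(\Lambda,s)=b\big[\Phi(\Lambda_\lambda^a,s)+\nabla\Phi(\Lambda^a_\lambda,s)\cdot(\omega-1)\big]+O_{L^1}(K^{-3/4}). \tag{17}
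$$

The main term is *linear* in the posterior average $\chi$. Its conditional expectation given $(\boldsymbol\Sigma,\mathbf y,\mathbf z)$ is thus a finite sum of terms $\mathbb E[\varphi(g,a,b)\mid\boldsymbol\Sigma,\mathbf y,\mathbf z]$ with admissible $\varphi$, multiplied by bounded functions of $|\mathbf y|^2$.

Lemma 3(2) applies, with $\mathbf w$ enlarged by $\sqrt K\mathbf z$ when $\mathbf z$ is independent. Indeed, each entry of $M$ is zero, or some $q^{11}(\mathbf B')$, or a conditional expectation of some $q^{01}(\mathbf B')$, so its hypothesis follows from (12). We may therefore replace $(g,a,b)$ by a circular Gaussian vector with the same conditional covariance. When $b=1$, only $(g,a)$ is replaced.

For this Gaussian vector, $a$ has variance $\nu$. The difference $g-a$ is independent of $(a,b)$ and has variance $|\mathbf y|^2-\nu$. Integrating over $g-a$ replaces $\omega(\Delta)$ by $e^{-|\Delta|^2(\nu-\lambda)}$. By Taylor's formula again, the bracket in (17) is then $\Phi(\Lambda^a_\nu,s)+O((\nu-\lambda)^2)$.

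With $b=1$ this is (15). With $b=\mathbf z^*\hat{\mathbf u}$ and $\Phi=m^*$, we have $\mathbb E[b\,m^*\mid\boldsymbol\Sigma,\mathbf y,\mathbf z]=\mathbf z^*\mathbf p$, and (6) gives (16).

#### Step 3: The error probability

We extend (15) to $\Phi=1-\max_x\pi(x)$, which is only Lipschitz.

We use the following inequality of Ledoux, Nourdin and Peccati [20]. If a centered random vector $a$ in $\mathbb R^d$ satisfies $\mathbb E[a_i\phi(a)]=\sum_j\mathbb E[S_{ij}\partial_j\phi(a)]$ for all smooth test functions $\phi$, then its squared quadratic Wasserstein distance to the standard Gaussian law is at most $\mathbb E\|S-\mathbf I\|_{HS}^2$.

Condition on $(\boldsymbol\Sigma,\mathbf y)$ and view $a$ as a vector of $\mathbb R^2$. Since $a$ is the posterior mean of $\mathbf y^*\mathbf n$, Gaussian integration by parts in $\mathbf n$ gives the required identity with
$$
S=\tfrac12|\mathbf y|^2\mathbf I_2-\mathrm{Cov}_{\langle\cdot\rangle}(g)=\tfrac\lambda2\mathbf I_2+O_{L^2}(K^{-1/2}).
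$$
The second equality is Lemma 4(1) with (12). As $\lambda\ge c$, we can couple $a$ with a variable $\xi\sim\mathcal{CN}(0,1)$, independent of $(\boldsymbol\Sigma,\mathbf y,s)$, so that $\|a-\sqrt\lambda\xi\|_2\le CK^{-1/2}$. Consequently both $\Lambda$ and $\Lambda_\nu^{\sqrt\nu\xi}$ are within $O_{L^2}(K^{-1/2})$ of $\Lambda^\circ=\Lambda_\lambda^{\sqrt\lambda\xi}$.

The function $\Phi_\eta=1-\eta\log\sum_xe^{\pi(x)/\eta}$ is regular. The difference $\Phi-\Phi_\eta$ is Lipschitz in $\Lambda$ uniformly in $\eta$. Where the two largest values of $\pi$ differ by at least a fixed $\zeta>0$, its gradient tends to $0$ uniformly as $\eta\to0$.

Let $\mathrm{gap}^\circ$ be the difference between these two values at $\Lambda^\circ$. For $\Lambda'$ equal to either $\Lambda$ or $\Lambda_\nu^{\sqrt\nu\xi}$, the Cauchy–Schwarz inequality gives
$$
\limsup_K\sqrt K\,\mathbb E\big|(\Phi-\Phi_\eta)(\Lambda')-(\Phi-\Phi_\eta)(\Lambda^\circ)\big|\le o_\eta(1)+C\sup_\lambda\mathbb P(\mathrm{gap}^\circ\le2\zeta)^{1/2}.
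$$
Ties occur only when $\xi$ lies on finitely many lines, and $\lambda$ ranges over a compact subset of $(0,\infty)$. So the right side vanishes as $\eta\to0$ and then $\zeta\to0$. Together with (15) for $\Phi_\eta$, this proves (15) for $\Phi$.

For all three indexes we have now shown
$$
R_K=R(\mathbf y_0^*\mathbf J\mathbf y_0)+o_{L^1}(K^{-1/2}). \tag{18}
$$

#### Step 4: The Fisher matrix is close to the resolvent

Return to $\mathcal S$. Let $\mathbf p_k=\mathbb E[\mathbf n\,m_k^*\mid\mathbf Y]$ and $\mathbf P=[\mathbf p_1\cdots\mathbf p_K]$. Since $\hat{\mathbf u}-\mathbf n=\sum_k\mathbf y_k(s_k-m_k)$ and $\mathbb E[\mathbf n\hat{\mathbf u}^*\mid\mathbf Y]=\mathbf J$,
$$
\mathbf I-\mathbf J=\mathbf{PY}^*. \tag{19}
$$

Apply (16) with $\mathbf z$ independent, and use $\mathbb E|\mathbf z^*\mathbf x|=c|\mathbf x|/\sqrt K$ for a fixed vector $\mathbf x$. This gives $\mathbf p_k=e_k\mathbf J_k\mathbf y_k+o(1)$ in $L^1$. The same holds in $L^2$, because $|\mathbf p_k|\le1$ and $|\mathbf J_k\mathbf y_k|\le|\mathbf y_k|$.

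By Lemma 4(1), $\mathbf y_k^*\hat{\mathbf u}=a+\lambda_k(s_k-m_k)+o_{L^2}(1)$, where $a$ is formed in $\mathcal S_k$. Multiply the conjugate of this relation by $\mathbf n$ and average given $\mathbf Y$. Bessel's inequality $|\mathbb E[\mathbf n\phi\mid\mathbf Y]|^2\le\mathbb E[|\phi|^2\mid\mathbf Y]$ yields
$$
\mathbf{Jy}_k=\mathbf J_k\mathbf y_k-\lambda_k\mathbf p_k+o_{L^2}(1).
$$
The two relations combine into $v_k\mathbf{Jy}_k=\mathbf p_k+o_{L^2}(1)$. That is, $\mathbb E\|\mathbf{JYV}-\mathbf P\|_{HS}^2=o(K)$.

By (19), $\mathbf J-\mathbf Q=(\mathbf{JYV}-\mathbf P)\mathbf Y^*\mathbf Q$. Moreover $\|\mathbf Y^*\mathbf Q\|\le\|\mathbf V^{-1/2}\|\le C$. Hence
$$
\mathbb E\|\mathbf J-\mathbf Q\|_{HS}^2=o(K). \tag{20}
$$

The vector $\hat{\mathbf u}$ of $\mathcal S$ is a conditional expectation of the vector $\hat{\mathbf u}$ of $\mathcal S_k$. So $0\preceq\mathbf J_k-\mathbf J\preceq\mathbf I$, and Lemma 4(1) with (12) gives
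$$
\mathbb E\operatorname{tr}(\mathbf J_k-\mathbf J)\le C. \tag{21}
$$
Let $\mathbf Q_k$ be $\mathbf Q$ with column $k$ deleted from $\mathbf Y$. The difference $\mathbf Q_k-\mathbf Q$ has rank at most one and norm at most $1$. Thus (20) also holds for $\mathbf J_k-\mathbf Q_k$.

#### Step 5: Traces of the Fisher matrix

Put $\bar\delta(\mathbf B)=\frac1K\operatorname{tr}\mathbf B(\mathbf J-\mathbf T)$, which is $O_{L^2}(K^{-1/2})$ by (12). We improve this to
$$
\bar\delta(\mathbf B)=o_{L^1}(K^{-1/2}). \tag{22}
$$
By (4), (20) and (21),
$$
\mathbf y_k^*\mathbf{BJ}_k\mathbf y_k=\tau(\mathbf{BD}_k)+\bar\delta(\mathbf{BD}_k)+\Xi_k(\mathbf{BQ}_k)+o_{L^1}(K^{-1/2}).
$$
Linearize (16) with $\mathbf z=\mathbf{By}_k$. The quadratic terms are $O_{L^1}(1/K)$. With $\mathbf B_k=e_k\mathbf B-\mu_k\tau(\mathbf{BD}_k)\mathbf I$, we get
$$
\mathbf y_k^*\mathbf{Bp}_k=e_k\tau(\mathbf{BD}_k)+e_k\bar\delta(\mathbf{BD}_k)-\mu_k\tau(\mathbf{BD}_k)\bar\delta(\mathbf D_k)+\Xi_k(\mathbf B_k\mathbf Q_k)+o_{L^1}(K^{-1/2}).
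$$
By (19), the left sides sum to $\operatorname{tr}\mathbf B(\mathbf I-\mathbf J)$. Using (2) and (11),
$$
\bar\delta(\mathcal L\mathbf B)=-\frac1K\sum_k\Xi_k(\mathbf B_k\mathbf Q_k)+o_{L^1}(K^{-1/2}).
$$

For $k\ne l$, deleting both columns $k$ and $l$ from the resolvent changes the $k$th and $l$th summands by $O_{L^2}(1/K)$, by (4). After this change they are centered and independent given the other columns. Their covariance is therefore $O(K^{-3/2})$, and the average is $O_{L^2}(K^{-3/4})$. Since $\mathcal L^{-1}$ is bounded, (22) follows.

#### Step 6: Reduction to the linear receiver

We use two results of [1]. For a profile satisfying A1–A3, let $\mathbf T^\circ$ be the positive solution of (2) when $\mathrm{mmse}(\lambda)$ is replaced by $1/(1+\lambda)$, and let $\mathbf Q^\circ=(\mathbf{YY}^*+\rho\mathbf I)^{-1}$.

- By [1, Lemma 4], $\mathbb E|\operatorname{tr}\mathbf B(\mathbf Q^\circ-\mathbf T^\circ)|^2\le C$ for $\mathbf B\in\mathcal B$.
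- By [1, Theorem 3], under A4, expression (3) with the same replacement is well defined and bounded away from $0$ and $\infty$. The variable $\sqrt K(\mathbf y_0^*\mathbf Q^\circ\mathbf y_0-\frac1K\operatorname{tr}\mathbf D_0\mathbf T^\circ)$, divided by the square root of that expression, converges to $\mathcal N(0,1)$.

The positive solution is unique. Indeed, if two solutions $\mathbf t,\mathbf t'$ had $\alpha=\max_nt_n/t_n'>1$, the equation would give $1/t_n>1/(\alpha t_n')$ for every $n$, a contradiction.

Apply these results to the profile in which $\mathbf D_k$ is replaced by $v_k\mathbf D_k$ for $k\ge1$. It satisfies A2 and A3, and A4 if the original does, because $c\le v_k\le1$. Its resolvent is $\mathbf Q$. Since $v_k/(1+v_k\lambda_k)=e_k$, its matrix $\mathbf T^\circ$ is $\mathbf T$. In (3), the vector $\mathbf d$ becomes $\mathbf{Vd}$ and the matrix to be inverted is multiplied on both sides by $\mathbf V$. So its variance is $\Theta_K^2$.

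Finally, (4), (20), (22) and the first result above give
$$
\mathbf y_0^*\mathbf J\mathbf y_0-\beta_K^L=\Xi_0(\mathbf J-\mathbf Q)+\bar\delta(\mathbf D_0)+\tfrac1K\operatorname{tr}\mathbf D_0(\mathbf T-\mathbf Q)=o_{L^1}(K^{-1/2}).
$$
Both $\mathbf y_0^*\mathbf J\mathbf y_0$ and $\beta_K^L$ exceed $\lambda_0/2$ except with probability $O(1/K)$. The function $R$ is bounded, and it is Lipschitz on $[\lambda_0/2,\infty)$. Hence (18) gives the first claim of Part 1. The second claim follows because $|R'(\lambda_0)|\ge c$. Part 2 follows from the CLT for $\beta_K^L$ and Slutsky's theorem. ∎

## Appendix

### A. Proof of Lemma 1

By stationarity, the minimizers of $F_{\rho\mathbf I+\theta\mathbf B}$ for $|\theta|\le\rho/2$ lie in a fixed box $[c,C]^N$, which contains $\mathbf t$ in its interior. We have $\mathcal F_K(\rho-\theta)\le\mathcal F_K(\rho)-\theta\sum_nt_n$. With A5, this gives, for $|\theta|\le1/A$ and $\mathbf t'$ in the box,
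$$
F_\rho(\mathbf t')\ge\mathcal F_K(\rho+\theta)-\theta\sum_nt_n'\ge\mathcal F_K(\rho)+\theta\sum_n(t_n-t_n')-AK\theta^2 .
$$
Take $\theta$ to be a small multiple of $\frac1K\sum_n(t_n-t'_n)$. Then $F_\rho(\mathbf t')-F_\rho(\mathbf t)\ge\frac cK\big(\sum_n(t_n-t_n')\big)^2$.

Since $I''\le0$, the mixed second derivatives of $F_\rho$ are nonpositive. Hence $F_\rho(\mathbf t')+F_\rho(\mathbf t)\ge F_\rho(\mathbf t\vee\mathbf t')+F_\rho(\mathbf t\wedge\mathbf t')$. Applying the previous bound to $\mathbf t\vee\mathbf t'$ and $\mathbf t\wedge\mathbf t'$ gives
$$
F_\rho(\mathbf t')-F_\rho(\mathbf t)\ge\frac cK|\mathbf t'-\mathbf t|_{\ell_1}^2 .
$$
This proves uniqueness. It also proves the stated inequality, because $F_{\rho\mathbf I+\theta\mathbf B}(\mathbf t')\ge F_\rho(\mathbf t')+\theta\operatorname{tr}\mathbf{BT}-|\theta|\,|\mathbf t'-\mathbf t|_{\ell_1}$.

The same bound gives $\mathbf x^T\mathbf{Hx}\ge c|\mathbf x|_{\ell_1}^2/K$, where
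$$
H_{nn'}=t_n^{-2}\mathbf 1_{n=n'}-K^{-2}\sum_k\mu_k\sigma_{nk}^2\sigma_{n'k}^2 .
$$
If $|\mathbf{Hx}|_{\ell_\infty}\le1$, then $|\mathbf x|_{\ell_1}\le CK$. Hence $t_n^{-2}|x_n|\le1+C|\mathbf x|_{\ell_1}/K\le C$. ∎

### B. Proof of Lemma 2

Let $f=q^{10}(\mathbf B)-\tau$. The posterior weight of $\mathbf x^1$ is proportional to $\exp(-|\mathbf n+\boldsymbol\Sigma(\mathbf s-\mathbf x^1)|^2)$. Gaussian integration by parts in $\mathbf n$ gives
$$
\mathbb E[q^{01}f]=\mathbb E\big[(\tfrac1K\operatorname{tr}\mathbf B-q^{11}+q^{21})f\big]+K^{-2}\mathbb E|\mathbf{Bu}^1|^2 .
$$
Let $\tilde q=\hat{\mathbf u}^*\mathbf{Bu}^1/K$ be the conditional expectation of $q^{01}$ given $(\mathbf r,\boldsymbol\Sigma,\mathbf u^1)$. Then
$$
\mathbb E[(q^{01}-q^{21})f]=\|q^{01}-\tau\|_2^2-\|\tilde q-\tau\|_2^2=\|q^{01}-\tilde q\|_2^2 .
$$
So $\|q^{01}-\tilde q\|_2^2\le CK^{-1/2}\|f\|_2+C/K$. By Jensen's inequality and exchangeability, $\|\tilde q-\hat q\|_2\le\|q^{01}-\tilde q\|_2$. The choice $\tau=0$ gives the last claim. ∎

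### C. Proof of Lemma 3

Replace the entries of $\mathbf w$ one at a time by $\mathcal{CN}(0,1)$ variables. Their moments up to order three agree. Let $\varrho_j$ be the norm of row $j$ of $\mathbf U/\sqrt K$, and let $g^{(j)}$ be the $j$th hybrid vector with its $j$th term deleted. Taylor's formula gives
$$
|\mathbb E_{\mathbf w}\varphi(g)-\Psi_\varphi(M)|\le C\sum_j\Big(\varrho_j^4\max_{|\alpha|=4}|\mathbb E_{\mathbf w}\partial^\alpha\varphi(g^{(j)})|+\varrho_j^5\Big). \tag{23}
$$
Here we used the sub-Gaussian bound $\mathbb E_{\mathbf w}e^{C|g|}\le Ce^{C\|\mathbf U\|_{HS}^2/K}$ and the convention. Since $\sqrt K\varrho_j$ has bounded moments, Part 0 follows.

For Part 1, take $\ell=1$ and $\bar M=\langle M\rangle$. For Part 2, take $\ell=2$, $\bar M=\mathbb EM$ and $\mathcal G=\sigma(\boldsymbol\Sigma)$. Let $P$ be the polynomial of degree at most $\ell$ in $(g,g^*)$ such that $\tilde\varphi=\varphi-P$ satisfies
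$$
\Psi_{\partial^\alpha\tilde\varphi}(\bar M)=0,\qquad|\alpha|\le\ell. \tag{24}
$$
These conditions form a triangular system, so $P$ exists even if $\bar M$ is singular. Put $\varphi_2(g,g')=\tilde\varphi(g)\tilde\varphi(g')^*$. Then
$$
\mathbb E\big|\mathbb E[\tilde\varphi(g)\mid\mathcal G,\mathbf w]\big|^2=\mathbb E\varphi_2(g,g').
$$

Given $(\mathbf U,\mathbf U')$, the pair $(g,g')$ has covariance $\mathsf M$, with diagonal blocks $M,M'$ and off-diagonal block $\kappa$. Let $\bar{\mathsf M}=\mathrm{diag}(\bar M,\bar M)$. A derivative of $\varphi_2$ of order at most $2\ell$ puts at most $\ell$ derivatives on one of the two factors. By (24), its expectation under $\mathcal{CN}(0,\bar{\mathsf M})$ vanishes. Each derivative with respect to the covariance amounts to two derivatives of the function. Therefore
$$
|\Psi_{\varphi_2}(\mathsf M)|\le C|\mathsf M-\bar{\mathsf M}|^{\ell+1}. \tag{25}
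$$

In Part 1, $\langle P(g)\rangle=\Psi_\varphi(\bar M)$ because $\langle g\rangle=0$. Part 0 applied to $\varphi_2$, together with (25), concludes the proof.

In Part 2, $\mathbb E|\kappa|^3=O(K^{-3/2})$, because the $\mathbf u^j$ are Gaussian given $\boldsymbol\Sigma$ and $\hat{\mathbf u}$ is their conditional mean. So the right side of (25) has expectation $o(1/K)$.

It remains to control the error (23) for $\varphi_2$. The fourth derivatives of $\varphi_2$ have zero expectation at $\bar{\mathsf M}$. Applying (23) to them shows that
$$
\mathbb E_{\mathbf w}\partial^\alpha\varphi_2(g^{(j)},g'^{(j)})=O\Big(|\mathsf M-\bar{\mathsf M}|+\varrho_j^2+\sum_i\varrho_i^4\Big),
$$
where $\varrho_j$ now refers to the rows of $[\mathbf U\ \mathbf U']$. The error (23) thus has expectation $o(1/K)$. Hence $\mathbb E[\tilde\varphi(g)\mid\boldsymbol\Sigma,\mathbf w]=o_{L^2}(K^{-1/2})$.

Because $\imath\mathcal X=\mathcal X$, the matrices $\mathbf U$ and $\imath\mathbf U$ have the same law given $\boldsymbol\Sigma$. Only the constant term and the terms $g_ig_j^*$ of $P$ survive the conditional expectation, so
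$$
\mathbb E[P(g)\mid\boldsymbol\Sigma,\mathbf w]=\Psi_\varphi(\bar M)+\nabla\Psi_\varphi(\bar M)\cdot(M_{\mathbf w}-\bar M)=\Psi_\varphi(M_{\mathbf w})+O(|M_{\mathbf w}-\bar M|^2).
$$
The entries of $M_{\mathbf w}$ are quadratic forms $\mathbf w^*\mathbf{Aw}/K$ with $\|\mathbf A\|\le C$. Hence $\mathbb E|M_{\mathbf w}-\bar M|^2\le C/K+C\,\mathbb E|M-\bar M|^2=o(K^{-1/2})$. ∎

### D. Proof of Lemma 4

*Part 1.* Apply Lemma 3(1) to $\mathbf U=\mathbf D^{1/2}(\mathbf u^1-\hat{\mathbf u})$. Expanding in overlaps shows that $\|M-\langle M\rangle\|_2+\|\kappa\|_2\le C\vartheta$. Also
$$
\bar M:=\langle M\rangle=\langle q^{11}(\mathbf D)\rangle-\hat q=|\mathbf y|^2-\hat q+O_{L^2}(K^{-1/2}).
$$
Quadratic functions $\varphi$ give the covariance of $g$. The function $e^{-2\Re\Delta^*g}$ gives $\chi(\Delta)=e^{|\Delta|^2\bar M}+O_{L^2}(\vartheta)$. The estimate of $\Lambda$ follows, since the logarithm is Lipschitz on $[1,\infty)$.

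Put $\mathbf c_\Delta=\langle(\mathbf u^1-\hat{\mathbf u})e^{-2\Re\Delta^*(g-a)}\rangle$. By (5),
$$
\hat{\mathbf u}_+=\hat{\mathbf u}+\sum_x\pi(x)\Big(\mathbf y(s-x)+\frac{\mathbf c_{s-x}}{\chi(s-x)}\Big).
$$
The function $ge^{-2\Re\Delta^*g}$ gives $\mathbf y^*\mathbf c_\Delta/\chi(\Delta)=-\Delta\bar M+O_{L^2}(\vartheta)$. This yields the formula for $\mathbf y^*\hat{\mathbf u}_+$.

Now add the projection $\mathbf z^*(\mathbf u^1-\hat{\mathbf u})$ on an independent vector $\mathbf z\sim\mathcal{CN}(0,\mathbf I/K)$. It is uncorrelated with $g-a$, so Lemma 3(1) gives $\|\mathbf z^*\mathbf c_\Delta\|_2\le C\vartheta$. This means $\mathbb E|\mathbf c_\Delta|^2\le CK\vartheta^2$, which proves the last claim.

*Part 2.* Replace $\Lambda$ by $\Lambda^a_{\hat q}$, and apply Lemma 3(0) to $a$, whose variance given $(\mathbf r,\boldsymbol\Sigma)$ is $\hat q$.

*Part 3.* Let $b=\mathbf y^*\mathbf{Bu}^0$ and $\hat c=\langle q^{11}(\mathbf D)\rangle$. In (5), replace $\Lambda$ by $\Lambda^a_{\hat q}$ and $|\mathbf y|^2$ by $\hat c$. The reciprocal of the denominator is Lipschitz on $\{\Lambda(0)=0\}$. Apply the Cauchy–Schwarz inequality first in $\mathbf w$ and then in the other variables. The resulting error is $O(\vartheta\|f\|_2)$.

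Next integrate over $\mathbf w$ with Lemma 3(0), applied to $(b,g,a)$. Replace the covariance $M$ by $\langle M\rangle$, again at a cost $O(\vartheta\|f\|_2)$.

Under $\mathcal{CN}(0,\langle M\rangle)$, the variable $a$ has variance $\hat q$, and $\mathbb E[ab^*]=\hat q(\mathbf{BD})$. The difference $g-a$ is independent of $(a,b)$ and has variance $\hat c-\hat q$. Integrating over $g-a$ turns the weights into the posterior law of the scalar channel at SNR $\hat q$. These weights sum to one, which gives (7). Formula (8) follows from (6). ∎

### E. Proof of Lemma 5

For a complex diagonal $\mathbf B$ of norm at most $1$, consider the system with channel $(\mathbf I+\theta\mathbf B)\boldsymbol\Sigma$. Its partition function is
$$
Z_\theta=\operatorname*{average}_{\mathbf x}\ \exp\big(-|\mathbf n+(\mathbf I+\theta\mathbf B)\boldsymbol\Sigma(\mathbf s-\mathbf x)|^2\big).
$$
With $\boldsymbol\Gamma_\theta=|\mathbf I+\theta\mathbf B|^{-2}$, we have $\mathbb E\log Z_\theta=-N-h(\boldsymbol\Gamma_\theta)+\log\det\boldsymbol\Gamma_\theta$. Averaging over $\mathbf u^1$ only,
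$$
\frac{Z_\theta}{Z_0}=\Big\langle\exp\big(2\theta K\,\Re(q^{10}-q^{11})(\mathbf B)-\theta^2|\mathbf B(\mathbf u^1-\mathbf u^0)|^2\big)\Big\rangle. \tag{26}
$$

*Part 1.* Differentiating $\mathbb E\log Z_\theta$ at $0$ gives the first derivative of $h$. Next, the $\theta$-derivative of $\mathbb Eq^{01}(\mathbf B')$ is $O(1)$ plus $2K$ times the mean posterior covariance of $q^{01}(\mathbf B')$ and $\Re(q^{10}-q^{11})(\mathbf B)$. It is therefore $O(K\vartheta^2)$. By Lemma 2, the second derivatives of $h$ are $O(K^2\vartheta^2)=O(K^{3/2})$.

*Part 2.* We first show that, in any system,
$$
\|\log Z-\mathbb E\log Z\|_p\le C_p\sqrt K. \tag{27}
$$
Deleting user $k$ changes $\log Z$ by $\log\big(|\mathcal X|^{-1}\sum_xe^{\Lambda(s-x)}\big)$, which has bounded moments. Resampling coordinate $n$ of the noise shifts it by some $\zeta$. By Jensen's inequality, this changes $\log Z$ by at least $-2|\zeta||\hat u_n|-|\zeta|^2$. The change has a symmetric law, so it also has bounded moments. Burkholder's inequality over these $O(K)$ independent variables gives (27). It applies to $Z_\theta$, because the phases of $\mathbf I+\theta\mathbf B$ can be absorbed in the noise.

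Fix a small $\theta>0$. By (9) and (27), except with probability $O(K^{-p})$,
$$
\log(Z_\theta/Z_0)\le2\theta\,\Re\operatorname{tr}\mathbf B(\mathbf X-\mathbf I)+CK\theta^2 .
$$
Apply Markov's inequality in (26). Use also $|\mathbf u^1-\mathbf u^0|^2\le CK$ and the concentration of $q^{11}$. Except with probability $O(K^{-p})$,
$$
\Re\,q^{10}(\mathbf B)\le\tfrac1K\Re\operatorname{tr}\mathbf{BX}+C\theta .
$$
Apply this to $\pm\mathbf B$ and $\pm\imath\mathbf B$, with $\theta$ small compared with $\eta$. ∎

### F. Proofs of the Corollaries

Since $\mathcal F_K$ is concave and $0\le\mathcal F_K'(\rho)\le N/\rho$, the positive measure $-\mathcal F_K''/K$ has bounded mass on $[\rho_1/2,2\rho_2]$. The inequality in A5 holds at every $\rho$ where the Hardy–Littlewood maximal function of this measure is at most $A/2$. By the weak type inequality, it fails on a subset of $[\rho_1,\rho_2]$ of measure at most $C/A$.

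For fixed $A$, Theorem 2 holds along every sequence avoiding these sets, and hence uniformly outside them. Letting $A=A_K\to\infty$ slowly enough proves Corollary 1.

In the separable case, $\mathbf d=\tilde d_0\gamma\,\tilde{\mathbf d}$ and $\mathbf G=\frac\gamma K\tilde{\mathbf d}\tilde{\mathbf d}^T$, where $\tilde{\mathbf d}=(\tilde d_k)_{k\ge1}$. The matrix inversion lemma applied to (3) gives Corollary 2. ∎
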